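\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[Two limit cycles for Abel equations and rigid systems]{A two-cycle theorem for Abel equations, and the maximum number of limit cycles of cubic rigid systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bravo, Tian and Zhao proved that an Abel equation $r'=Ar^3+Br^2$ with half-period symmetry has at most one positive limit cycle under a convexity condition and a condition on the zeros of $A$. We allow a linear term $Cr$ with an arbitrary $\pi$-periodic coefficient and remove the condition on the zeros. We prove the sharp bound of two positive periodic solutions, counted with multiplicity. The bound drops to one when the mean of $C$ is zero or has the appropriate sign. Combining this with a second criterion, we prove that every planar cubic rigid system has at most two limit cycles. This solves the first problem in Gasull's list of 33 open problems.
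\end{abstract}
\maketitle

\section{Introduction}

We study the Abel equation
\begin{equation}\label{abel}
\frac{dr}{d\theta}=A(\theta)r^3+B(\theta)r^2+C(\theta)r
\end{equation}
with continuous coefficients satisfying
\begin{equation}\tag{H}\label{H}
A,\ C\text{ are $\pi$-periodic},\qquad B(\theta+\pi)=-B(\theta),\qquad B>0\text{ on }(0,\pi).
\end{equation}
A \emph{cycle} is a positive $2\pi$-periodic solution. Its multiplicity is that of the corresponding fixed point of the return map, and it is \emph{hyperbolic} if the multiplicity is one.

For $0\le\theta\le\pi$ put
\[
E(\theta)=\exp\int_0^\theta C,\qquad \Lambda=E(\pi),\qquad
z(\theta)=\int_0^\theta BE-\frac1{1+\Lambda}\int_0^\pi BE .
\]
The function $z$ increases from $\alpha=z(0)<0$ to $\beta=z(\pi)=-\Lambda\alpha$. Define the \emph{profile} $K$ on $(\alpha,\beta)$ by
\[
K(z(\theta))=\frac{A(\theta)E(\theta)}{B(\theta)} .
\]
It is continuous, and it is integrable because $\int|K|\,dz=\int_0^\pi|A|E^2\,d\theta$.

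The main example is the radial equation of the cubic rigid system
\begin{equation}\label{rigid}
\dot x_1=-x_2+x_1F,\qquad \dot x_2=x_1+x_2F,\qquad F=a+bx_1+cx_2+F_2(x_1,x_2),
\end{equation}
where $F_2$ is a real quadratic form.

\subsection*{Previous results}
Without restrictions on the coefficients there is no bound for the number of limit cycles of an Abel equation \cite{Lins}. Bounds are known when $A$ or $B$ has a fixed sign (see \cite{GL}). For $C=0$ they are also known when a linear combination of $A$ and $B$ has a fixed sign \cite{AGG}, and when $A$ and $B$ lie in a suitable three-dimensional Chebyshev space \cite{YHL,HTZ}.

Under \eqref{H}, Bravo, Tian and Zhao \cite[Theorem 1]{BTZ} proved the following. Suppose that $C\equiv0$, that $A$ has exactly two zeros in $(0,\pi)$ with sign pattern $(+,-,+)$, and that $K$ is strictly convex. Then there is at most one positive limit cycle, and it is hyperbolic and unstable. There is a symmetric statement for concave $K$.

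For \eqref{rigid}, Gasull, Prohens and Torregrosa \cite{GPT} gave examples with two limit cycles and proved uniqueness when $F_2$ is semidefinite. Problem~1 in Gasull's list \cite{G} asks whether two is the maximum. Bravo, Tian and Zhao \cite[Theorem 2]{BTZ} proved uniqueness when $a=0$; see their paper for other special subfamilies. To our knowledge the problem has remained open for $a\ne0$.

\subsection*{New results}

\begin{theorem}\label{thmA}
Assume \eqref{H}, and let $K$ be strictly convex.
\begin{enumerate}
\item[(a)] Equation \eqref{abel} has at most two cycles, counted with multiplicity, and this bound is attained. If there are two distinct cycles, the smaller is stable and the larger is unstable.
\item[(b)] If $\int_0^\pi C\le0$, there is at most one cycle, and it is hyperbolic and unstable.
\end{enumerate}
If $K$ is strictly concave, the same holds with the stabilities interchanged and with $\int_0^\pi C\ge0$ in \textup{(b)}.
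\end{theorem}

The case $C\equiv0$ of (b) contains \cite[Theorem 1]{BTZ}. The profile of a rigid system need not be convex or concave, so we also prove a criterion that does not use convexity.

\begin{theorem}\label{thmB}
Assume \eqref{H}, and suppose that $K(z)\ge\kappa z$ and $K(z)\not\equiv\kappa z$ for some $\kappa\in\mathbb R$. Suppose also that $\kappa\le\frac14$, or that $\{K<0\}$ is an interval or is empty. Then \eqref{abel} has at most one cycle, and it is hyperbolic and unstable. The same holds with $K(z)\le\kappa z$, the set $\{K>0\}$, and ``stable''.
\end{theorem}

Apart from two elementary cases, these two theorems cover all cubic rigid systems. This answers Gasull's question.

\begin{theorem}\label{thmC}
Every system \eqref{rigid} has at most two limit cycles, counted with multiplicity, and the bound is attained. It has at most one limit cycle, which is hyperbolic, unless
\begin{equation}\label{exc}
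a\,F_2(c,-b)>0>a\,F_2(b+ac,\,c-ab).
\end{equation}
\end{theorem}

Corollary~\ref{corD} below gives a further application, to quadratic systems whose focus need not be weak.

\subsection*{Method and credit}
From \cite{BTZ} we take the pairing of $r(\theta)$ with $r(\theta+\pi)$, the variable $z$, the half-period formula for the multiplier, and the idea of comparing two branches of a solution at equal levels of an auxiliary function. Our auxiliary function is different: it is built from the variational equation. The quantities $m$ and $\nu$ below have counterparts in the half-orbit comparisons for Li\'enard systems in \cite{OAI,CCT}.

The main new step is Proposition~\ref{main}, which gives the sign of the \emph{second} derivative of the return map at every nonhyperbolic cycle. Its proof combines a Dulac-type identity, in the spirit of \cite{AGG}, with a Weierstrass-type field argument. Passing from such a sign to a count by means of a monotone parameter is a classical device, used for Abel equations in \cite{YHL,HTZ}. The proofs of the upper bounds in Theorems~\ref{thmA}--\ref{thmC} are self-contained.

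\section{The return map}\label{sec:red}

The change $\theta\mapsto-\theta$ preserves \eqref{H} and reverses stability. It replaces $\Lambda$ by $1/\Lambda$ and $K(z)$ by $-K(-\Lambda z)/\Lambda$. So it suffices to prove Theorem~\ref{thmA} for convex $K$, and Theorem~\ref{thmB} for $K\ge\kappa z$.

For a positive solution $r$ on $[0,2\pi]$, regard
\[
u=\frac{E(\theta)}{r(\theta)},\qquad v=\frac{E(\theta)}{r(\theta+\pi)}\qquad(0\le\theta\le\pi)
\]
as functions of $z\in[\alpha,\beta]$. They satisfy
\begin{equation}\label{uv}
u'=-1-\frac Ku,\qquad v'=1-\frac Kv .
\end{equation}
In the coordinate $y=1/r(0)$, the return map $\Pi$ is given by
\begin{equation}\label{Pi}
u(\alpha)=y,\qquad v(\alpha)=u(\beta)/\Lambda,\qquad \Pi(y)=v(\beta)/\Lambda .
\end{equation}

Formulas \eqref{uv}--\eqref{Pi} define a map $\Pi$ for any $\Lambda>0$ and any continuous integrable $K$ on a bounded interval $(\alpha,\beta)$. We work in this generality through Section~\ref{sec:count}, using the normalization $\beta=-\Lambda\alpha$ only for Theorem~\ref{thmB}. Solutions are understood to be positive and absolutely continuous on $[\alpha,\beta]$; they are $C^1$ in the interior. Since $K$ is integrable, the usual theorems on comparison and on smooth dependence apply.

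A solution of \eqref{uv} can cease to exist only by tending to zero. Hence $\Pi$ is defined on an interval $(y_0,\infty)$. Also $|u'|,|v'|\le1+|K|$ when $u,v\ge1$, so
\begin{equation}\label{infty}
\Pi(y)/y\to\Lambda^{-2}\qquad(y\to\infty).
\end{equation}

The variations $\xi=\partial u/\partial y$ and $\eta=\partial v/\partial y$ are positive and satisfy
\[
\xi'=\frac{K\xi}{u^2},\quad \eta'=\frac{K\eta}{v^2},\qquad
\xi(\alpha)=1,\quad \eta(\alpha)=\frac{\xi(\beta)}\Lambda,\quad \eta(\beta)=\Lambda\Pi'(y).
\]
Thus $\Pi'=\Lambda^{-2}\exp\int_\alpha^\beta K(u^{-2}+v^{-2})\,dz$, and
\begin{equation}\label{Pi2}
\frac{\Pi''}{\Pi'}=-2\int_\alpha^\beta K\Bigl(\frac\xi{u^3}+\frac\eta{v^3}\Bigr)dz .
\end{equation}

Define
\[
s=u+v,\qquad m=\frac{u-v}{u+v}\in(-1,1),\qquad
\tau=\log\frac{\sqrt{\xi\eta}}s,\qquad \nu=\frac12\log\frac\eta\xi .
\]
From \eqref{uv} we get $s'/s=-K/(uv)$ and $(u^2-v^2)'=-2s$. Since $1-m^2=4uv/s^2$ and $m=(u^2-v^2)/s^2$, it follows that
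\begin{equation}\label{ids}
\begin{aligned}
\tau'&=\frac K2\Bigl(\frac1u+\frac1v\Bigr)^2,&\qquad \nu'&=m\tau',\\
\frac{s'}s&=-\frac{1-m^2}2\,\tau',& m'&=-\frac2s+m(1-m^2)\tau'.
\end{aligned}
\end{equation}

\emph{From here to the end of Section~\ref{sec:nonhyp}, $y$ is a fixed point of $\Pi$.} Then $u(\beta)=\Lambda v(\alpha)$ and $v(\beta)=\Lambda u(\alpha)$, so
\begin{equation}\label{mult}
s(\beta)=\Lambda s(\alpha),\qquad m(\beta)=-m(\alpha),\qquad
\log\Pi'(y)=2\bigl(\tau(\beta)-\tau(\alpha)\bigr).
\end{equation}
Since $u^2-v^2$ is strictly decreasing, $m$ has a unique zero $z_0\in(\alpha,\beta)$. It is positive to the left of $z_0$ and negative to the right. On either side of $z_0$, the derivative of $\sqrt{|u^2-v^2|}$ has absolute value $s/\sqrt{|u^2-v^2|}>1$. Consequently
\begin{equation}\label{cone}
u(z)>z_0-z,\qquad v(z)>z-z_0\qquad(\alpha\le z\le\beta).
\end{equation}

\section{Balanced intervals and the proof of Theorem~\ref{thmB}}

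Call $[p,q]\subset[\alpha,\beta]$, with $p<q$, \emph{balanced} if $m(q)=-m(p)$. For such an interval put $\ell=s(q)/s(p)$. Define its \emph{center} $o\in(p,q)$ by $q-o=\ell(o-p)$, and write $\zeta=z-o$. Then
\begin{equation}\label{bal}
u(q)=\ell v(p),\qquad v(q)=\ell u(p),\qquad \zeta(q)=-\ell\zeta(p).
\end{equation}
We shall use the following sign condition.
\begin{enumerate}
\item[(S)] There are $p\le z_1\le z_2\le q$, with $z_1=p$ or $z_2\le o$, such that $K\le0$ on $(z_1,z_2)$ and $K\ge0$ on $(p,z_1)\cup(z_2,q)$.
\end{enumerate}

\begin{lemma}\label{pos}
If a balanced interval satisfies \textup{(S)}, then $U=u+\zeta$ and $V=v-\zeta$ are positive on it.
\end{lemma}

\begin{proof}
By \eqref{cone} and \eqref{bal},
\[
(1+\ell)u(p)=u(p)+v(q)>q-p=(1+\ell)(o-p).
\]
So $U(p)>0$. Clearly $V(p)>0$. Hence also $U(q)=\ell V(p)>0$ and $V(q)=\ell U(p)>0$. Since $U'=-K/u$ and $V'=-K/v$, each of $U,V$ attains its minimum at $z_1$ or at $q$. This settles the case $z_1=p$.

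Now let $z_2\le o$. Then $V(z_1)>0$, and it remains to prove $U(z_1)>0$. If $z_0\ge o$, this follows from \eqref{cone}. If $z_0<o$, consider
\[
M=U-V=u-v+2\zeta,\qquad M'=\frac{K(u-v)}{uv}.
\]
We have $M(o)<0$, and $M'\le0$ on $(o,q)$. Thus $M(q)<0$, and $M(p)=-M(q)/\ell>0$. On $(p,z_1)$ we have $K\ge0$ and $u-v\ge M$, so $M'\ge KM/(uv)$. Therefore $M(z_1)>0$, and $U(z_1)>V(z_1)>0$.
\end{proof}

\begin{lemma}\label{dulac}
Let $[p,q]$ be balanced and $\kappa\in\mathbb R$. Suppose that $k=K-\kappa\zeta$ does not change sign on $(p,q)$ and is not identically zero there. If $\kappa\le\frac14$ or \textup{(S)} holds, then $\tau(q)-\tau(p)$ is nonzero and has the sign of $k$.
\end{lemma}

\begin{proof}
Put $W_+=u^2+\zeta u+\kappa\zeta^2$ and $W_-=v^2-\zeta v+\kappa\zeta^2$. We claim that
\begin{equation}\label{four}
W_+,\quad W_-,\quad 2u+\zeta,\quad 2v-\zeta\qquad\text{are positive on }[p,q].
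\end{equation}
For $\kappa>\frac14$ this follows from Lemma~\ref{pos}.

For $\kappa\le\frac14$, let $\mu$ be a real root of $\mu(1-\mu)=\kappa$, and put $U_\mu=u+\mu\zeta$ and $V_\mu=v-\mu\zeta$. Then
\[
U_\mu'=\frac{-(1-\mu)U_\mu-k}{u},\qquad V_\mu'=\frac{(1-\mu)V_\mu-k}{v},
\]
and $U_\mu(q)=\ell V_\mu(p)$, $V_\mu(q)=\ell U_\mu(p)$. Both functions are positive at $o$. If $k\le0$, positivity propagates to the right. So both are positive on $[o,q]$, hence at $p$, hence on $[p,q]$. If $k\ge0$, the same argument works to the left. Now \eqref{four} follows from
\[
W_+=U_\mu U_{1-\mu},\quad 2u+\zeta=U_\mu+U_{1-\mu},\quad
W_-=V_\mu V_{1-\mu},\quad 2v-\zeta=V_\mu+V_{1-\mu}.
\]

From \eqref{uv} we compute
\[
W_+'=\frac{-W_+-k(2u+\zeta)}u,\qquad W_-'=\frac{W_--k(2v-\zeta)}v,\qquad
\bigl(\log(uvs^2)\bigr)'=\frac1v-\frac1u-2\tau'.
\]
Hence
\[
\Bigl(\log\frac{W_+W_-}{uvs^2}\Bigr)'=2\tau'-k\Bigl(\frac{2u+\zeta}{uW_+}+\frac{2v-\zeta}{vW_-}\Bigr).
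\]
By \eqref{bal}, $W_\pm(q)=\ell^2W_\mp(p)$, so $W_+W_-/(uvs^2)$ takes the same value at $p$ and $q$. Integrating over $[p,q]$ and using \eqref{four} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
For any fixed point, $[\alpha,\beta]$ is balanced with $\ell=\Lambda$. Its center is $0$, because $\beta=-\Lambda\alpha$. If $\kappa>\frac14$, then $\{K<0\}$ is empty or an interval contained in $(\alpha,0)$, so (S) holds. By Lemma~\ref{dulac} and \eqref{mult}, $\Pi'>1$ at every fixed point. The domain of $\Pi$ is an interval, so there is at most one fixed point.
\end{proof}

\section{Nonhyperbolic cycles of convex profiles}\label{sec:nonhyp}

\begin{proposition}\label{main}
Let $K$ be strictly convex. If $\Pi(y)=y$ and $\Pi'(y)=1$, then $\Lambda>1$ and $\Pi''(y)<0$.
\end{proposition}

We assume these hypotheses throughout this section. By \eqref{mult} and the boundary values of $\xi$ and $\eta$,
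\begin{equation}\label{bc}
\tau(\beta)=\tau(\alpha),\qquad m(\beta)=-m(\alpha),\qquad \nu(\beta)=-\nu(\alpha).
\end{equation}
Being convex, $K$ is bounded below and has limits in $(-\infty,+\infty]$ at $\alpha$ and $\beta$. We denote them by $K(\alpha)$ and $K(\beta)$.

\subsection{A reflection inequality}

\begin{lemma}\label{chord}
Let $[p,q]$ be balanced, with $\tau(p)=\tau(q)$ and with $K(p),K(q)$ finite. Then
\[
\frac{K(p)}{s(p)}+\frac{K(q)}{s(q)}>0 .
\]
\end{lemma}

\begin{proof}
Write the chord of $K$ over $[p,q]$ as $\kappa\zeta+k_0$. Its value at the center is $k_0=(\ell K(p)+K(q))/(1+\ell)$, so we must show that $k_0>0$.

Suppose $k_0\le0$. Strict convexity gives $K-\kappa\zeta<0$ on $(p,q)$. If $\kappa>\frac14$, then $K(p)=\kappa\zeta(p)+k_0<0$, and by convexity (S) holds with $z_1=p$. So Lemma~\ref{dulac} applies whatever the value of $\kappa$. It gives $\tau(q)<\tau(p)$, a contradiction.
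\end{proof}

Put
\[
N=\frac{e^{-\tau}m}{\sqrt{1-m^2}} .
\]
By \eqref{ids},
\[
N'=-\frac{2e^{-\tau}}{s(1-m^2)^{3/2}}<0,\qquad
R:=\frac{\tau'}{|N'|}=\frac{4e^\tau}{\sqrt{1-m^2}}\cdot\frac Ks .
\]
By \eqref{bc}, $N$ decreases from $N_0:=N(\alpha)>0$ to $-N_0$. For $0\le n\le N_0$, define $p_n\le z_0\le q_n$ by $N(p_n)=n$ and $N(q_n)=-n$.

\begin{lemma}\label{reflect}
We have $\tau(q_n)<\tau(p_n)$ for $0<n<N_0$. Moreover $K(z_0)\le0$.
\end{lemma}

\begin{proof}
The function $\Delta(n)=\tau(q_n)-\tau(p_n)$ is continuous on $[0,N_0]$ and vanishes at both ends. For $n<N_0$ its derivative is $\Delta'(n)=R(p_n)+R(q_n)$.

If $\Delta(n)=0$ with $0<n<N_0$, then $\tau(p_n)=\tau(q_n)$ and $N(p_n)=-N(q_n)$. So $[p_n,q_n]$ is balanced, and Lemma~\ref{chord} gives $\Delta'(n)>0$.

Next let $n\to N_0$. If $K(\alpha)$ and $K(\beta)$ are finite, then $\Delta'(n)$ has a positive limit, by Lemma~\ref{chord} applied to $[\alpha,\beta]$. Otherwise $\Delta'(n)\to+\infty$. In both cases $\Delta<0$ just to the left of $N_0$.

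If $\Delta$ had a zero in $(0,N_0)$, the largest such zero would therefore satisfy $\Delta'\le0$, which is impossible. Hence $\Delta<0$ on $(0,N_0)$. Finally $2R(z_0)=\Delta'(0)\le0$.
\end{proof}

\subsection{The two branches}
Since $\tau'$ has the sign of $K$ and $\tau(\alpha)=\tau(\beta)$, the strictly convex function $K$ takes both signs. Thus $\{K<0\}=(z_1,z_2)$ with $\alpha\le z_1<z_2\le\beta$, and $K>0$ on $(\alpha,z_1)\cup(z_2,\beta)$. One of the last two intervals may be empty. By Lemma~\ref{reflect}, $z_0\in[z_1,z_2]$. Put
\[
t_-=\tau(z_2),\qquad t_+=\tau(z_1),\qquad t_*=\tau(\alpha)=\tau(\beta),\qquad t_0=\tau(z_0).
\]
The function $\tau$ rises from $t_*$ to $t_+$, falls to $t_-$, and rises again to $t_*$.

For $t\in[t_-,t_+]$, let $i(t)$ be the point of $[z_1,z_2]$ where $\tau=t$. Likewise let $j_1(t)\in[\alpha,z_1]$ for $t\ge t_*$, and $j_2(t)\in[z_2,\beta]$ for $t\le t_*$, be the points where $\tau=t$. Define
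\[
\varphi(t)=\nu(i(t)),\qquad
\psi(t)=\begin{cases}\phantom{-}\nu(j_1(t)),&t\ge t_*,\\ -\nu(j_2(t)),&t\le t_*.\end{cases}
\]
By $\nu'=m\tau'$ and \eqref{bc}, both functions belong to $C^1[t_-,t_+]$, with
\[
\varphi'(t)=m(i(t)),\qquad
\psi'(t)=\begin{cases}\phantom{-}m(j_1(t)),&t\ge t_*,\\ -m(j_2(t)),&t\le t_*.\end{cases}
\]
Also $\varphi(t_+)=\psi(t_+)$ and $\varphi(t_-)=-\psi(t_-)$.

Let $G(t,\nu,m)$ be continuous, with $G(t,-\nu,-m)=G(t,\nu,m)$. The substitution $t=\tau(z)$ on each interval of monotonicity gives
\begin{equation}\label{fold}
\int_\alpha^\beta G(\tau,\nu,m)\,\tau'\,dz=\int_{t_-}^{t_+}\bigl[G(t,\psi,\psi')-G(t,\varphi,\varphi')\bigr]dt .
\end{equation}

\begin{lemma}\label{branches}
\textup{(i)} On $(t_-,t_+)$ we have $|\varphi'|<\psi'$ and $|\psi|<\varphi$.

\textup{(ii)} We have $\varphi'\le0$ on $[t_-,t_0]$ and $\varphi'(t_0)=0$. On $(t_0,t_+)$ the function $\varphi$ is $C^2$, with $\varphi'>0$ and $\varphi''>0$.
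\end{lemma}

\begin{proof}
(i) Fix $t\in(t_-,t_+)$ and write $i=i(t)$, so that $z_1<i<z_2$.

Suppose $t\ge t_*$. Then $j_1(t)<z_1\le z_0$, so $j_1(t)=p_n$ for some $n\in(0,N_0]$. By Lemma~\ref{reflect}, either $q_n=\beta$ or $\tau(q_n)<t$. Since $\tau\ge t$ on $[p_n,i]$, we get $p_n<i<q_n$. Thus $|N(i)|<N(p_n)$. As $\tau(i)=\tau(p_n)$, this says that $|m(i)|<m(p_n)=\psi'(t)$.

Suppose $t\le t_*$. Then $j_2(t)>z_2\ge z_0$, so $j_2(t)=q_n$ for some $n\in(0,N_0]$. Either $p_n=\alpha$ or $\tau(p_n)>t$. Since $\tau\le t$ on $[i,q_n]$, again $p_n<i<q_n$. Hence $|m(i)|<-m(q_n)=\psi'(t)$.

This proves $|\varphi'|<\psi'$. Therefore $\varphi+\psi$ increases strictly from the value $0$ at $t_-$, and $\varphi-\psi$ decreases strictly to the value $0$ at $t_+$. Hence $|\psi|<\varphi$.

(ii) The signs of $\varphi'$ follow from those of $m$, because $i(t)$ is decreasing and $i(t_0)=z_0$. For $t\in(t_0,t_+)$ we have $m>0$ and $\tau'<0$ at $i(t)$. By \eqref{ids},
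\[
\varphi''=\frac{m'}{\tau'}=m(1-m^2)-\frac2{s\tau'}>0.\qedhere
\]
\end{proof}

\subsection{A variational inequality}
For $\nu\in\mathbb R$ and $|m|<1$, regarded now as independent variables, define
\begin{equation}\label{L}
L(\nu,m)=\frac{m^2e^{\nu}}{1-m}+\frac{m^2e^{-\nu}}{1+m}-\cosh\nu
=\frac{2m^2}{1-m^2}(\cosh\nu+m\sinh\nu)-\cosh\nu .
\end{equation}
We have $L(-\nu,-m)=L(\nu,m)$. Using $m^2/(1\mp m)=1/(1\mp m)-1\mp m$, one finds $L_m(\nu,0)=0$, $L_{mm}>0$, and
\begin{equation}\label{EL}
L_m+mL_{m\nu}-L_\nu=\frac{2me^\nu}{(1-m)^2}+\frac{2me^{-\nu}}{(1+m)^2}+\sinh\nu .
\end{equation}

\begin{lemma}\label{var}
$\displaystyle\int_{t_-}^{t_+}e^t\bigl[L(\psi,\psi')-L(\varphi,\varphi')\bigr]dt>0$.
\end{lemma}

\begin{proof}
We show that each of $[t_-,t_0]$ and $[t_0,t_+]$ contributes a positive amount unless it is a single point. At least one of them is not a single point.

\emph{The interval $[t_-,t_0]$.} Fix an interior point $t$ and put $n=-\varphi'(t)$, so that $0\le n<\psi'(t)<1$. For $\nu\ge0$,
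\[
L_\nu(\nu,-n)=\frac{n^2e^\nu}{1+n}-\frac{n^2e^{-\nu}}{1-n}-\sinh\nu
\le\Bigl(\frac{2n^2}{1+n}-1\Bigr)\sinh\nu\le0 .
\]
Since $|\psi|<\varphi$, this gives the first inequality in
\[
L(\varphi,-n)\le L(|\psi|,-n)\le L(\psi,n)<L(\psi,\psi').
\]
The second follows from the last expression in \eqref{L}. The third holds because $L(\psi,\cdot)$ is strictly increasing on $[0,1)$. So the integrand is positive at $t$.

\emph{The interval $[t_0,t_+]$.} Put $\chi=|\psi|$. As $\psi$ is strictly increasing, $\chi$ is piecewise $C^1$, and $L(\chi,\chi')=L(\psi,\psi')$ except at one point at most. Define
\[
\Phi(t)=e^t\int_{\chi(t)}^{\varphi(t)}L_m(\nu,\varphi'(t))\,d\nu .
\]
This function is continuous on $[t_0,t_+]$ and piecewise $C^1$ in the interior. It vanishes at $t_0$ because $\varphi'(t_0)=0$. It vanishes at $t_+$ because $\psi(t_+)=\varphi(t_+)\ge0$. Its derivative is given by
\[
e^{-t}\Phi'=\varphi'L_m(\varphi,\varphi')-\chi'L_m(\chi,\varphi')
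+\int_\chi^\varphi(L_m+\varphi''L_{mm})(\nu,\varphi')\,d\nu .
\]
By convexity in $m$, we have $L(\chi,\chi')\ge L(\chi,\varphi')+(\chi'-\varphi')L_m(\chi,\varphi')$. Combining the two relations gives
\[
L(\chi,\chi')-L(\varphi,\varphi')+e^{-t}\Phi'
\ge\int_\chi^\varphi\bigl(L_m+\varphi'L_{m\nu}-L_\nu+\varphi''L_{mm}\bigr)(\nu,\varphi')\,d\nu .
\]
On $(t_0,t_+)$ we have $0\le\chi<\varphi$, $\varphi'>0$ and $\varphi''>0$. So the right side is positive by \eqref{EL}. Multiply by $e^t$, integrate over a compact subinterval, and let that subinterval increase to $(t_0,t_+)$. The contribution of $\Phi'$ tends to zero, which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
By \eqref{ids}, \eqref{mult}, \eqref{fold} and Lemma~\ref{branches},
\[
\log\Lambda=-\frac12\int_\alpha^\beta(1-m^2)\tau'\,dz=\frac12\int_{t_-}^{t_+}(\psi'^2-\varphi'^2)\,dt>0 .
\]

For the second derivative, use
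\[
\xi=se^{\tau-\nu},\quad \eta=se^{\tau+\nu},\quad u=\tfrac s2(1+m),\quad v=\tfrac s2(1-m),\quad K=\frac{2u^2v^2\tau'}{s^2},
\]
together with $(1\pm m)^2/(1\mp m)=1\pm3m+4m^2/(1\mp m)$. We obtain
\begin{align*}
K\Bigl(\frac\xi{u^3}+\frac\eta{v^3}\Bigr)
&=e^\tau\Bigl(e^{-\nu}\frac{(1-m)^2}{1+m}+e^{\nu}\frac{(1+m)^2}{1-m}\Bigr)\tau'\\
&=e^\tau\bigl(4L(\nu,m)+6\cosh\nu+6m\sinh\nu\bigr)\tau'\\
&=4e^\tau L(\nu,m)\,\tau'+6\,(e^\tau\cosh\nu)'.
\end{align*}
The last term integrates to zero by \eqref{bc}. So \eqref{Pi2}, \eqref{fold} and Lemma~\ref{var} give
\[
\Pi''(y)=-8\int_{t_-}^{t_+}e^t\bigl[L(\psi,\psi')-L(\varphi,\varphi')\bigr]dt<0.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec:count}

Let $\Pi_\varepsilon$ be the map \eqref{Pi} for the profile $K+\varepsilon$, with $\Lambda$ unchanged. All these profiles are strictly convex. The right sides of \eqref{uv} have negative derivative in $\varepsilon$, so $\partial_\varepsilon\Pi_\varepsilon<0$. By comparison, for fixed $y$ the set of $\varepsilon$ for which $\Pi_\varepsilon(y)$ is defined is an interval.

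\emph{Step 1: a curve of fixed points.} Let $y_1$ be a fixed point of $\Pi_0$. We claim that for every $y\ge y_1$ there is a unique $\varepsilon(y)$ with $\Pi_{\varepsilon(y)}(y)=y$.

Uniqueness follows from monotonicity in $\varepsilon$. For existence, compare with the solution belonging to $y_1$. This shows that $\Pi_\varepsilon(y)$ is defined for all $\varepsilon\le0$. It also shows that $\Pi_\varepsilon^{-1}(y)$, obtained by integrating \eqref{uv} backwards, is defined for all $\varepsilon\ge0$. From $(v^2)'\ge-2(K+\varepsilon)$ and $(u^2)'\le-2(K+\varepsilon)$ we get
\[
\bigl(\Lambda\Pi_\varepsilon(y)\bigr)^2\ge-2\int_\alpha^\beta(K+\varepsilon)\,dz,\qquad
\bigl(\Pi_\varepsilon^{-1}(y)\bigr)^2\ge2\int_\alpha^\beta(K+\varepsilon)\,dz .
\]
So $\Pi_\varepsilon(y)\to\infty$ as $\varepsilon\to-\infty$, and $\Pi_\varepsilon^{-1}(y)\to\infty$ as $\varepsilon\to+\infty$. If $\Pi_0(y)\le y$, the intermediate value theorem gives $\varepsilon\le0$ with $\Pi_\varepsilon(y)=y$. Otherwise $\Pi_0^{-1}(y)<y$, and it gives $\varepsilon>0$ with $\Pi_\varepsilon^{-1}(y)=y$. This proves the claim.

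\emph{Step 2: the count.} By the implicit function theorem, $\varepsilon(y)$ is smooth on $[y_1,\infty)$, and
\[
\varepsilon'(y)=\frac{\Pi_\varepsilon'(y)-1}{|\partial_\varepsilon\Pi_\varepsilon(y)|}.
\]
At a critical point, Proposition~\ref{main} applied to $K+\varepsilon(y)$ gives
\[
\varepsilon''(y)=\frac{\Pi_\varepsilon''(y)}{|\partial_\varepsilon\Pi_\varepsilon(y)|}<0 .
\]
Hence $\varepsilon(\cdot)$ has at most one critical point, and such a point is a strict global maximum.

The fixed points of $\Pi_0$ in $[y_1,\infty)$ are the zeros of $\varepsilon(\cdot)$, so there are at most two. If one of them is nonhyperbolic, it is the only one, and its multiplicity is exactly two. Since $y_1$ was an arbitrary fixed point, the bound in (a) follows.

\emph{Step 3: the case $\Lambda\le1$.} By Proposition~\ref{main}, $\varepsilon(\cdot)$ now has no critical point. So there is at most one fixed point, and it is hyperbolic. If $\Lambda<1$, then $\Pi(y)>y$ for large $y$ by \eqref{infty}, so the fixed point has $\Pi'>1$. If $\Lambda=1$, a fixed point with $\Pi'<1$ would persist when $\Lambda$ is slightly decreased in \eqref{Pi} with $K$ unchanged. This contradicts the case just proved. Thus (b) holds.

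If there are two distinct fixed points, then $\Lambda>1$ and both are simple. By \eqref{infty}, $\Pi'<1$ at the larger one and $\Pi'>1$ at the smaller one. Since $y=1/r(0)$, this is the stability statement in (a). The example at the end of the proof of Theorem~\ref{thmC} shows that the bound is attained. \qed

\section{Planar systems}

\begin{proof}[Proof of Theorem~\ref{thmC}]
In polar coordinates, \eqref{rigid} has $\dot\theta=1$. Its periodic orbits are the cycles of \eqref{abel} with
\[
A=F_2(\cos\theta,\sin\theta),\qquad B=b\cos\theta+c\sin\theta,\qquad C=a.
\]
If $b=c=0$, then $r^{-2}$ satisfies a linear equation, and the return map is affine in that variable. So there is at most one limit cycle, and it is hyperbolic.

Otherwise substitute
\[
(x_1,x_2)=\frac{X_1(c,-b)+X_2(b,c)}{b^2+c^2}.
\]
This is a rotation composed with a homothety. It gives a system of the same form with $F=a+X_2+\widetilde F_2(X_1,X_2)$. Now $B=\sin\theta$, and \eqref{H} holds. Put $Q(w)=\widetilde F_2(w,1)$, and let $d$ be the coefficient of $w^2$ in $Q$. Then
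\begin{equation}\label{dQ}
d=\frac{F_2(c,-b)}{(b^2+c^2)^2},\qquad Q(a)=\frac{F_2(b+ac,\,c-ab)}{(b^2+c^2)^2}.
\end{equation}

With $w=\cot\theta$ for $0<\theta<\pi$, we have
\[
\Lambda=e^{a\pi},\qquad z=\frac{e^{a\theta}\sin\theta\,(a-w)}{1+a^2},\qquad K=e^{a\theta}\sin\theta\,Q(w).
\]
Put $\kappa=-(1+a^2)Q'(a)$. Expanding $Q$ at $a$ gives
\begin{equation}\label{support}
K-\kappa z=e^{a\theta}\sin\theta\,\bigl[Q(a)+d(w-a)^2\bigr].
\end{equation}
Next, $dz/d\theta=e^{a\theta}\sin\theta$, so $dK/dz=(a+w)Q(w)-(1+w^2)Q'(w)$. The derivative of this expression with respect to $w$ is
\[
Q(w)+(a-w)Q'(w)-2d(1+w^2)=Q(a)-d\bigl[(w-a)^2+2+2w^2\bigr].
\]
Since $dw/dz=-1/(e^{a\theta}\sin^3\theta)$, we conclude that
\begin{equation}\label{curv}
K''(z)=\frac{d\bigl[(w-a)^2+2+2w^2\bigr]-Q(a)}{e^{a\theta}\sin^3\theta}.
\end{equation}

\emph{Case 1: $d\cdot Q(a)<0$.} By \eqref{curv}, $K$ is strictly convex if $d>0$ and strictly concave if $d<0$. Theorem~\ref{thmA} gives at most two cycles, counted with multiplicity. If $ad\le0$, it gives at most one, which is hyperbolic. By \eqref{dQ}, the remaining possibility $ad>0$ is exactly \eqref{exc}.

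\emph{Case 2: $d\cdot Q(a)\ge0$ and $(d,Q(a))\ne(0,0)$.} Suppose $d\ge0$ and $Q(a)\ge0$. By \eqref{support}, $K\ge\kappa z$ and $K\not\equiv\kappa z$. Since $Q$ is convex and $w$ is a monotone function of $z$, the set $\{K<0\}$ is an interval or is empty. Theorem~\ref{thmB} gives at most one cycle, which is hyperbolic. If $d\le0$ and $Q(a)\le0$, use the reversed form of that theorem.

\emph{Case 3: $d=Q(a)=0$.} Here $K=\kappa z$. The transformation $f(z)\mapsto\Lambda f(-z/\Lambda)$ then interchanges the solutions of the two equations \eqref{uv}. For a cycle we have $v(\beta)=\Lambda u(\alpha)$, $u(\beta)=\Lambda v(\alpha)$ and $\alpha=-\beta/\Lambda$. Uniqueness of solutions gives
\[
v(z)=\Lambda u(-z/\Lambda),\qquad u(z)=\Lambda v(-z/\Lambda)\qquad(0\le z\le\beta).
\]
At $z=0$ this forces $\Lambda=1$. So cycles can exist only if $a=0$, and then $\widetilde F_2$ is a multiple of $X_1X_2$. In that case the equation is invariant under $\theta\mapsto2\pi-\theta$. Every solution defined on $[0,2\pi]$ is then periodic, so none is isolated. There are no limit cycles in Case 3.

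\emph{Sharpness.} This is due to \cite{GPT}. Take $F=a+x_2+x_1^2-(1+\delta)x_2^2$. By \cite[\S2.1]{G}, the successive Lyapunov constants are $V_1=e^{2\pi a}-1$, then $V_3=-\pi\delta$ when $a=0$, then $V_5=\pi/2$ when $a=\delta=0$. Choosing first $\delta>0$ small and then $a>0$ sufficiently small produces two limit cycles by a degenerate Hopf bifurcation. Here $d=1$ and $Q(a)=a^2-1-\delta<0$, so $K$ is strictly convex. The example therefore also attains the bound in Theorem~\ref{thmA}(a).
\end{proof}

Finally, consider a quadratic system
\begin{equation}\label{quad}
\dot x_1=\lambda x_1-x_2+P_2(x_1,x_2),\qquad \dot x_2=x_1+\lambda x_2+Q_2(x_1,x_2),
\end{equation}
where $P_2,Q_2$ are quadratic forms. In polar coordinates it reads $\dot r=\lambda r+h(\theta)r^2$, $\dot\theta=1+g(\theta)r$, where $g$ and $h$ are cubic forms in $\cos\theta,\sin\theta$. With primes now denoting $d/d\theta$, put
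\begin{gather*}
A=g(\lambda g-h),\qquad B=h-2\lambda g-g',\\
\mathcal C_\lambda=B^2A''-ABB''-3BA'B'+3A(B')^2+\lambda B(A'B-2AB').
\end{gather*}
The next result extends the bound of \cite[Theorem 3]{BTZ}, which assumes that $\lambda=0$ and that $A$ has exactly two simple zeros in $[0,\pi]$.

\begin{corollary}\label{corD}
Suppose that $B$ has exactly one zero in $[0,\pi)$, and that $\mathcal C_\lambda$ does not change sign and is not identically zero. Then \eqref{quad} has at most two limit cycles surrounding the origin, counted with multiplicity. If $\lambda\,\mathcal C_\lambda\le0$, it has at most one, which is hyperbolic.
\end{corollary}

\begin{proof}
It is classical that the periodic orbits of \eqref{quad} surrounding the origin lie in the region $1+gr>0$ \cite{Lins,CL}. There, Cherkas' variable $\rho=r/(1+gr)$ is a positive coordinate and satisfies $d\rho/d\theta=A\rho^3+B\rho^2+\lambda\rho$. After a shift of $\theta$, condition \eqref{H} holds. Differentiation gives
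\[
\frac{dK}{dz}=\frac{A'B-AB'+\lambda AB}{B^3},\qquad
\frac{d^2K}{dz^2}=\frac{e^{-\lambda\theta}\,\mathcal C_\lambda}{B^5}.
\]
The trigonometric polynomial $\mathcal C_\lambda$ has isolated zeros, so $K$ is strictly convex or strictly concave. Apply Theorem~\ref{thmA}.
\end{proof}

\end{document}
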